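\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{subsection}

\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Orthogonal Colourings for Digraphs with Directed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berge conjectured in 1982 that every $k$-optimal path partition of a digraph
is orthogonal to a partial $k$-colouring.
We prove this for all $k$ under either of two hypotheses.
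The first is that the long paths cannot be re-routed to cover more vertices,
when their ends are fixed and cycles are allowed.
This single statement contains the known results for acyclic digraphs,
for partitions with only long paths, and for partitions with only short paths.
The second is that allowing cycles lowers the $k$-norm by at most one.
We do not settle the conjecture in full.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Greene and Kleitman, see \cite{GK},
computes the largest union of $k$ antichains in a poset from the partitions of the poset into chains.
The numbers so obtained determine the Jordan type of a generic nilpotent matrix supported on the poset,
and a similar statement holds for path partitions of acyclic digraphs, see \cite{Gansner}.
In \cite{Berge}, Berge proposed an extension of the Greene--Kleitman theorem to all digraphs.

Let $D$ be a digraph with vertex set $V$, and let $k\geq1$.
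The \emph{$k$-norm} of a partition $\cP$ of $V$ into directed paths is
\begin{equation*}
|\cP|_k=\sum_{P\in\cP}\min(|P|,k),
\end{equation*}
where $|P|$ is the number of vertices of $P$.
A path partition of least $k$-norm is called \emph{$k$-optimal}.
A \emph{partial $k$-colouring} is a family of $k$ disjoint, possibly empty, stable sets.
It is \emph{orthogonal} to $\cP$ if each $P\in\cP$ meets exactly $\min(|P|,k)$ of these sets.
\emph{Berge's conjecture} states that every $k$-optimal path partition has an orthogonal partial $k$-colouring.

The conjecture is known for $k=1$ \cite{GM}, for $k=2$ \cite{BH1},
and for $k\geq\lambda-3$, where $\lambda$ is the order of a longest path \cite{Herskovics}.
It is known for acyclic digraphs \cite{AHH,Cameron}, for bipartite digraphs \cite{Berge},
for digraphs whose cycles are pairwise disjoint \cite{Sridharan},
and for locally in-semicomplete digraphs \cite{SLSL}.
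It is also known when all paths of $\cP$ have at least $k$ vertices,
and when all have at most $k$ vertices; see \cite{SLSL} for references.

Call a path of $\cP$ \emph{long} if it has more than $k$ vertices, and \emph{short} if it has fewer.
Each path with exactly $k$ vertices may be declared long or short at will.
Let $L$ (resp.\ $S$) be the set of vertices on long (resp.\ short) paths.
A \emph{skeleton} of $(D,\cP)$ is a spanning subdigraph $H$ obtained by deleting all chords of long paths,
and replacing $D[S]$ by a maximal acyclic spanning subdigraph of $D[S]$ containing the short paths.
A \emph{re-routing} is a family of vertex-disjoint paths and cycles of $H$
whose paths have the same set of initial vertices, and the same set of terminal vertices, as the long paths.

Our first result places no restriction on $k$, on the lengths of the paths, or on how the cycles of $D$ intersect.

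\begin{mainTheorem}
\label{main:reroute}
Let $\cP$ be a $k$-optimal path partition of $D$.
Suppose that, in some skeleton, no re-routing covers more than $|L|$ vertices.
Then there is a partial $k$-colouring of $D$ orthogonal to $\cP$.
\end{mainTheorem}

The hypothesis holds automatically if $D$ is acyclic, if $S=\emptyset$, or if $L=\emptyset$.
Thus Theorem~\ref{main:reroute} contains the theorems of Greene--Kleitman, Gallai--Milgram, and Gallai--Roy.
Its proof also gives the conjecture whenever, after contracting the paths of $\cP$,
no strong component contains both a long and a short path, see Corollary~\ref{quotient}.

Our second result tolerates re-routings that gain a vertex.
We extend the $k$-norm to partitions of $V$ into paths and cycles by letting each cycle contribute $0$.

\begin{mainTheorem}
\label{main:defect}
Let $\cP$ be a $k$-optimal path partition of $D$.
Suppose that, in some skeleton, every partition of $V$ into paths and cycles has $k$-norm at least $|\cP|_k-1$.
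Then there is a partial $k$-colouring of $D$ orthogonal to $\cP$.
\end{mainTheorem}

We prove a local form of this statement, in which the bound is imposed on one exchange at a time,
see Proposition~\ref{lazy}.

The usual proofs for acyclic digraphs read the colouring off an optimal dual solution of a minimum cost flow problem.
In a general digraph an optimal flow may contain cycles,
and then no dual solution need be complementary to $\cP$.
This can happen under the hypotheses of either theorem.
We therefore work with \emph{potentials that increase weakly along the long paths},
and we let them violate those dual constraints which cannot produce a monochromatic arc.
When the construction of such a potential fails, it yields an exchange that lowers the norm.
Monotonicity, together with the order of the steps, shows that this exchange creates no cycle,
see Proposition~\ref{noCycle}.

The use of flows and potentials in this subject goes back to Frank \cite{Frank}.
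The closest earlier work is that of Berger and Hartman \cite{BH2},
who derive the classical cases of the conjecture from one network flow argument,
and that of Herskovics \cite{Herskovics}; our exchange network is a variant of their residual networks.
The procedure in Section~\ref{sec:reroute} is Dijkstra's algorithm with reduced costs, cf.\ \cite{EK},
restricted to a class of permitted extensions as in the stable paths problem \cite{GSW}.
The procedure in Section~\ref{sec:defect} is modelled on value iteration for mean payoff games, cf.\ \cite{Brim}.

Berge's conjecture implies Linial's conjecture \cite{Linial},
that some partial $k$-colouring covers at least $\min_{\cP}|\cP|_k$ vertices.
A proof of the latter has recently appeared in \cite{LinialProof}.
We do not use it: the inequality does not say how the colours are distributed among the paths of a given partition.

We have not been able to prove Berge's conjecture itself.
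The case that remains is described in \ref{remains}.

\section{The Exchange Network}
\label{sec:network}
Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed.
Paths and cycles are directed.
We fix $k$, a path partition $\cP$ with $m$ long paths, and a skeleton $H$, so that
\begin{equation*}
|\cP|_k=km+|S|.
\end{equation*}
In this section, we attach a weighted network to these data.
Its paths and cycles describe modifications of $\cP$, and its potentials describe colourings.

\subsection{Nodes}
To each vertex $v$ we attach an entry node $v^-$ and an exit node $v^+$, with the following identifications:
\begin{itemize}
\item $u^+=v^-$ if $uv$ is an arc of a long path;
\item $s^+=s^-$ if $s\in S$. We call this a \emph{short node}.
\end{itemize}
A long path $v_1\cdots v_r$ thus carries $r+1$ \emph{long nodes}, in the order
\begin{equation*}
v_1^-,\quad v_1^+=v_2^-,\quad\ldots,\quad v_{r-1}^+=v_r^-,\quad v_r^+.
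\end{equation*}
We call $v_1^-$ an \emph{initial} node and $v_r^+$ a \emph{terminal} node.
The other long nodes correspond to the arcs of the long paths.
We write $p\prec q$ if $p$ and $q$ are distinct nodes of the same long path and $p$ comes first.

\subsection{Links}
The \emph{exchange network} $\cN$ has these nodes, and two kinds of links, each with a weight $w$.
\begin{itemize}
\item For each arc $uv$ of $H$ that is not an arc of a long path, there is an \emph{arc link} $u^+\to v^-$.
Its weight is $1$ if $u\in S$, and $0$ otherwise.
\item For each $v\in L$, there is a \emph{drop link} $v^+\to v^-$ of weight $-1$.
\end{itemize}
No link enters a terminal node, and no link leaves an initial node.

\subsection{Routes}
\label{routes}
A \emph{source} is a terminal node or a short node.
A \emph{sink} is an initial node or a short node.
For a source $p$ and a sink $q$, set
\begin{align*}
\lo(p)=\begin{cases}k&\text{if $p$ is terminal},\\0&\text{if $p$ is short},\end{cases}
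&&
\hi(q)=\begin{cases}0&\text{if $q$ is initial},\\k-1&\text{if $q$ is short}.\end{cases}
\end{align*}
A \emph{closed route} is a cycle of $\cN$.
An \emph{open route} is a path of $\cN$, with at least one link, from a source $p$ to a sink $q$.
The \emph{gain} of a route $Z$ is
\begin{equation*}
\gamma(Z)=\begin{cases}w(Z)&\text{if $Z$ is closed},\\ \lo(p)+w(Z)-\hi(q)&\text{if $Z$ is open}.\end{cases}
\end{equation*}

Given a route $Z$, we form a spanning subdigraph $H_Z$ of $H$.
We start from the arcs of the long paths, delete those which correspond to nodes of $Z$,
and add the arcs which correspond to arc links of $Z$.
The added arcs will be called \emph{new}.

\begin{lemma}
\label{exchange}
The components of $H_Z$ form a partition $\cR_Z$ of $V$ into paths and cycles, and
\begin{equation*}
|\cR_Z|_k\leq|\cP|_k-\gamma(Z).
\end{equation*}
If $Z$ is closed, there is a re-routing covering $|L|+\gamma(Z)$ vertices.
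\end{lemma}
\begin{proof}
Consider $v\in L$.
If $v^-\notin Z$, then $v$ keeps its in-arc from $\cP$, if it had one, and receives no other.
If $v^-\in Z$, then exactly one link of $Z$ enters $v^-$, since $v^-$ is not a source.
This is either an arc link, which gives $v$ its only in-arc, or the drop link of $v$, which leaves it with none.
The same reasoning applies to $v^+$ and the out-arcs of $v$.
In particular, $v$ is isolated if its drop link lies on $Z$; we then say that $v$ is dropped.

A vertex of $S$ is isolated if its node is not on $Z$.
Otherwise it has exactly one in-arc, unless its node begins an open route, in which case it has none;
similarly for out-arcs.
Hence all in-degrees and out-degrees in $H_Z$ are at most one.

Let $d$ be the number of dropped vertices, and $i$ the number of short nodes on $Z$.
Let $U$ consist of the vertices of $L$ that are not dropped, and the vertices of $S$ whose nodes are on $Z$.
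The complement of $U$ consists of $|S|-i+d$ isolated vertices.

Suppose $Z$ is closed. Then $\gamma(Z)=i-d$, and $Z$ contains no initial or terminal node.
The vertices of $U$ without an in-arc (resp.\ out-arc) are therefore
the initial (resp.\ terminal) vertices of the long paths.
Thus $H_Z[U]$ is a re-routing with $m$ paths and $|L|+i-d$ vertices, and both claims follow.

Suppose $Z$ is open.
Let $e=1$ if it begins at a terminal node, and $f=1$ if it ends at an initial node; let these numbers be $0$ otherwise.
Counting the vertices without an in-arc, we see that $H_Z[U]$ has $(m-f)+(1-e)$ paths. Hence
\begin{equation*}
|\cR_Z|_k\leq k(m+1-e-f)+|S|-i+d.
\end{equation*}
On the other hand $w(Z)=i-d-(1-f)$, so that
\begin{equation*}
\gamma(Z)=ke+w(Z)-(k-1)(1-f)=i-d-k(1-e-f).
\end{equation*}
This gives the stated bound.
\end{proof}

\subsection{Potentials}
\label{potentials}
Given an integer valued function $\varphi$ on the nodes, we set
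\begin{align*}
a(v)=\varphi(v^-),&&
b(v)=\begin{cases}\varphi(v^+)&\text{if }v\in L,\\ \varphi(v^+)+1&\text{if }v\in S.\end{cases}
\end{align*}
If the arc link of $uv$ has weight $w$, then $\varphi(u^+)+w=b(u)$.
We say that $v$ is \emph{coloured}, with colour $b(v)$, if $b(v)=a(v)+1$.
All vertices of $S$ are coloured.
We call $\varphi$ a \emph{proper potential} if the following conditions hold:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Along each long path, $\varphi$ goes from $0$ to $k$ in steps of size $0$ or $1$.
\item\label{P2} On short nodes, $0\leq\varphi\leq k-1$.
\item\label{P3} For each arc $uv$ of $H[S]$, we have $b(u)<b(v)$.
\item\label{P4} For each arc link $u^+\to v^-$ with $u$ and $v$ both coloured, we have $b(u)\neq b(v)$.
\end{enumerate}

\begin{lemma}
\label{colouring}
The colour classes of a proper potential form a partial $k$-colouring of $D$ orthogonal to $\cP$.
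\end{lemma}
\begin{proof}
By \ref{P1} and \ref{P2}, all colours lie in $\{1,\ldots,k\}$, and each occurs exactly once on each long path.
The short paths lie in $H[S]$, so by \ref{P3} the vertices of a short path have distinct colours.

It remains to consider an arc $uv$ of $D$ with both ends coloured.
If $u$ and $v$ lie on the same long path, we have just seen that their colours differ.
If $u,v\in S$, then by the maximality of $H[S]$, either $uv$ is an arc of $H$, or $H[S]$ contains a path from $v$ to $u$.
In both cases \ref{P3} applies.
Every other arc of $D$ gives an arc link, and \ref{P4} applies.
\end{proof}

\section{Ordered Routes}
\label{sec:ordered}
A route of positive gain does not contradict the optimality of $\cP$, because $\cR_Z$ may contain cycles.
In this section, we give a criterion that rules out such cycles.

\subsection{The Order Conditions}
Let $Z$ be a route, with nodes $p_0,\ldots,p_n$ listed in the order in which $Z$ visits them.
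If $Z$ is closed, this involves a choice of $p_0$, and we call $p_n\to p_0$ the \emph{closing link}.
Let $w_j$ be the weight of the link $p_{j-1}\to p_j$.
We say that $Z$ is \emph{ordered} by an integer valued function $\varphi$ on its nodes if the following conditions hold:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $\varphi(p_j)=\varphi(p_{j-1})+w_j$ for $1\leq j\leq n$.
\item\label{O2} If $p_i\prec p_j$, then $\varphi(p_i)\leq\varphi(p_j)$, and equality implies $j<i$.
\item\label{O3} If $Z$ is closed, then $\gamma(Z)=1$.
\end{enumerate}

\begin{proposition}
\label{noCycle}
If $Z$ is ordered, then $H_Z$ has no cycle.
In particular, if $\cP$ is $k$-optimal, there is no ordered route of positive gain.
\end{proposition}
\begin{proof}
Suppose $C$ is a cycle of $H_Z$, and let $u_jv_j$, $j\in\mathbb Z/r$, be its new arcs in cyclic order.
The part of $C$ from $v_j$ to $u_{j+1}$ is a subpath of a long path, or a single vertex of $S$.
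Since $H$ has no loops and no chords of long paths, we have $r\geq2$.
The nodes $u_j^+$ and $v_j^-$ lie on $Z$, so we may define
\begin{equation*}
\rho_j=b(u_{j+1})-a(v_j).
\end{equation*}
If $v_j\in S$, then $\rho_j=1$.
If $v_j\in L$, then $v_j^-\prec u_{j+1}^+$, and $\rho_j\geq0$ by \ref{O2}.

By \ref{O1} and \ref{O3}, the difference $b(u_j)-a(v_j)$ is $1$ if $u_jv_j$ gives the closing link, and $0$ otherwise.
Summing around $C$, we obtain
\begin{equation}
\label{riseSum}
\sum_j\rho_j=\begin{cases}1&\text{if some $u_jv_j$ gives the closing link},\\0&\text{otherwise}.\end{cases}
\end{equation}
Write $\iota(p_i)=i$. Condition \ref{O2} shows that
\begin{equation}
\label{earlier}
\rho_j=0\quad\Longrightarrow\quad\iota(u_{j+1}^+)<\iota(v_j^-).
\end{equation}

Suppose $u_jv_j$ gives the closing link.
Then $\iota(u_j^+)=n$ and $\iota(v_j^-)=0$, so \eqref{earlier} forces $\rho_{j-1}\geq1$ and $\rho_j\geq1$.
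As $r\geq2$, these are different terms of \eqref{riseSum}, a contradiction.

Otherwise all $\rho_j$ vanish, and for every $j$ we have
\begin{equation*}
\iota(v_{j+1}^-)=\iota(u_{j+1}^+)+1\leq\iota(v_j^-).
\end{equation*}
Going around $C$, we find that all the nodes $v_j^-$ coincide.
This is impossible, since they are the heads of $r\geq2$ different links of $Z$.

The last assertion now follows from Lemma~\ref{exchange}.
\end{proof}

\section{Networks without Positive Cycles}
\label{sec:reroute}
In this section, we assume that no closed route has positive gain, and we prove Theorem~\ref{main:reroute}.
Open routes may have arbitrarily large gain.

\subsection{The Reference Potential}
Let $\psi(q)$ be the largest weight of a path of $\cN$ ending at $q$, the trivial path included.
Since $\cN$ has no cycle of positive weight, we have
\begin{equation}
\label{psi}
\psi(q)\geq\psi(p)+w\qquad\text{for every link $p\to q$ of weight $w$}.
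\end{equation}
The function $\psi$ need not be monotone along the long paths, nor take values between $0$ and $k$.
We use it only to decide the order in which the nodes are treated.

\subsection{Settling Nodes}
\label{settle}
We assign values $\varphi(q)$ to nodes one at a time, and never change them.
A node that has received a value is called \emph{settled}.
An \emph{offer} is a pair $(q,c)$, with $q$ not settled, such that either
\begin{itemize}
\item $q$ is a source and $c=\lo(q)$, or
\item there is a link $p\to q$ of weight $w$ with $p$ settled, and $c=\varphi(p)+w$.
\end{itemize}
Every offer at a short node is \emph{permitted}.
An offer $(q,c)$ at a long node is \emph{permitted} if it satisfies both of the following:
\begin{enumerate}[label=(\alph*)]
\item\label{notLow} $c>0$, and $c>\varphi(p)$ for every settled $p\prec q$;
\item\label{notHigh} $c\leq\varphi(p)$ for every settled $p\succ q$.
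\end{enumerate}

At each step, we choose a permitted offer $(q,c)$ for which $c-\psi(q)$ is largest, and set $\varphi(q)=c$.
If the offer came from a link, we record that link at $q$.
The procedure \emph{fails}, and stops, as soon as a sink $q$ receives a value greater than $\hi(q)$.
Otherwise it stops when no permitted offer is left.
Until a failure occurs, all values lie between $0$ and $k$.

\begin{lemma}
\label{neverFails}
If $\cP$ is $k$-optimal, the procedure does not fail.
\end{lemma}
\begin{proof}
Suppose it fails at $q$.
Each recorded link comes from a node that was settled earlier.
Following these links backwards, we obtain a path $Z=(p_0,\ldots,p_n)$ with $p_n=q$,
where $p_0$ is a source and $\varphi(p_0)=\lo(p_0)$.
We have $n\geq1$, because $\lo\leq\hi$ on short nodes.
Thus $Z$ is an open route satisfying \ref{O1}, and $\gamma(Z)=\varphi(q)-\hi(q)>0$.

Consider $p_i\prec p_j$.
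If $i<j$, then $p_i$ was settled first, and \ref{notLow} gives $\varphi(p_i)<\varphi(p_j)$.
If $j<i$, then \ref{notHigh} gives $\varphi(p_i)\leq\varphi(p_j)$.
Hence $Z$ is ordered, contradicting Proposition~\ref{noCycle}.
\end{proof}

\subsection{Completing the Potential}
\label{complete}
Suppose the procedure stops without failing.
Every short node is a source, and is therefore settled.
By \ref{notLow} and \ref{notHigh}, the settled values on a long path are positive and weakly increasing.
We extend $\varphi$ to the remaining long nodes by
\begin{equation*}
\varphi(q)=\max\bigl(\{0\}\cup\{\varphi(p)\mid p\prec q,\ p\text{ settled}\}\bigr).
\end{equation*}
Then $\varphi$ is weakly increasing along each long path.
Further, if $v\in L$ and $\varphi(v^-)<\varphi(v^+)$, then $v^+$ is settled.

\begin{lemma}
\label{alternative}
Let $p\to q$ be a link of weight $w$ with $p$ settled, and set $c=\varphi(p)+w$.
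Then either $\varphi(q)\geq c$, or there is a node $q'\succ q$ with $\varphi(q')<c$.
\end{lemma}
\begin{proof}
We first observe that the nodes are settled in weakly decreasing order of $\varphi-\psi$.
Indeed, an offer that is not permitted never becomes permitted later.
The only offers created by settling a node $x$ come from links leaving $x$,
and by \eqref{psi} each such offer $(y,c')$ satisfies $c'-\psi(y)\leq\varphi(x)-\psi(x)$.

Consequently, if $q$ was settled before $p$, then
\begin{equation*}
\varphi(q)\geq\varphi(p)-\psi(p)+\psi(q)\geq c.
\end{equation*}

Otherwise, consider the moment just before $q$ is settled, or the end of the procedure if $q$ is never settled.
At this moment $(q,c)$ is an offer.
If it is permitted, then the procedure has not ended, so $q$ is about to be settled,
and the rule for choosing offers gives $\varphi(q)\geq c$.
If it violates \ref{notLow}, then $\varphi(q)\geq c$, since $\varphi$ is non-negative and weakly increasing along the path.
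If it violates \ref{notHigh}, we obtain the required node $q'$.
\end{proof}

\begin{proposition}
\label{dijkstra}
Suppose $\cP$ is $k$-optimal and no closed route has positive gain.
Then there is a proper potential.
\end{proposition}
\begin{proof}
By Lemma~\ref{neverFails}, the function $\varphi$ of \ref{complete} is defined, and it satisfies \ref{P2}.

We verify \ref{P1}.
A permitted offer at an initial node has positive value, so accepting it would be a failure.
Hence initial nodes are not settled, and have value $0$.
The only offer at a terminal node has value $k$.
It is either accepted, or it violates \ref{notLow}, in which case an earlier node has value $k$.
Either way, terminal nodes have value $k$.
Now suppose $v\in L$ and $\varphi(v^-)<\varphi(v^+)$.
Then $v^+$ is settled, and we apply Lemma~\ref{alternative} to the drop link of $v$, with $c=\varphi(v^+)-1$.
All nodes $q'\succ v^-$ have value at least $\varphi(v^+)$, so the second alternative is excluded.
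Thus $\varphi(v^-)=\varphi(v^+)-1$.

Finally, consider an arc link $u^+\to v^-$ with $u$ and $v$ coloured.
The node $u^+$ is settled, and we apply Lemma~\ref{alternative} with $c=b(u)$.
The first alternative gives $b(v)=a(v)+1>b(u)$.
The second can occur only if $v\in L$, and then it gives $b(v)\leq\varphi(q')<b(u)$.
This proves \ref{P3} and \ref{P4}.
\end{proof}

\begin{theoremA}
Let $\cP$ be a $k$-optimal path partition of $D$.
Suppose that, in some skeleton, no re-routing covers more than $|L|$ vertices.
Then there is a partial $k$-colouring of $D$ orthogonal to $\cP$.
\end{theoremA}
\begin{proof}
By Lemma~\ref{exchange}, no closed route has positive gain.
Now apply Proposition~\ref{dijkstra} and Lemma~\ref{colouring}.
\end{proof}

\subsection{The Classical Cases}
If $S=\emptyset$, the hypothesis of Theorem~\ref{main:reroute} is trivially satisfied; this includes the case $k=1$.
If $L=\emptyset$, the skeleton is acyclic, and the only re-routing is the empty one.
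If $D$ is acyclic, a re-routing consists of $m$ paths.
Were it to cover more than $|L|$ vertices, then adding the remaining vertices as one-vertex paths
would give a path partition of $k$-norm less than $km+|S|$.

\begin{corollary}
\label{quotient}
Let $\cP$ be $k$-optimal, and let $D/\cP$ be obtained by contracting each path of $\cP$ to a vertex.
If no strong component of $D/\cP$ contains both a long and a short path,
then there is a partial $k$-colouring of $D$ orthogonal to $\cP$.
\end{corollary}
\begin{proof}
Choose any skeleton.
The paths of $\cP$ visited by a closed route lie in one strong component of $D/\cP$.
The route cannot consist of short nodes, since $H[S]$ is acyclic.
Hence it has only long nodes, and all its links have weight $0$ or $-1$.
Proposition~\ref{dijkstra} and Lemma~\ref{colouring} apply.
\end{proof}

\section{Networks with Gain at Most One}
\label{sec:defect}
In this section, we prove Theorem~\ref{main:defect}.
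The network may now have positive cycles, so there need be no reference potential.
We instead raise the values of the nodes one unit at a time.

\subsection{Raising Nodes}
\label{raise}
Start with $\varphi=k$ on the terminal nodes, and $\varphi=0$ elsewhere.
A link $p\to q$ of weight $w$ is \emph{active} if
\begin{itemize}
\item $\varphi(q)<\varphi(p)+w$, and
\item in case $q=v^-$ with $v\in L$, we also have $\varphi(v^-)<\varphi(v^+)$.
\end{itemize}
At each step, we choose an active link $p\to q$, increase $\varphi(q)$ by one,
and record the link at $q$, replacing any earlier record.
The procedure \emph{fails}, and stops, as soon as a sink $q$ reaches the value $\hi(q)+1$.
Otherwise it stops when no link is active.

The second condition keeps $\varphi$ weakly increasing along the long paths.
Terminal nodes are never raised, so all values stay at most $k$, and the procedure terminates.

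\begin{proposition}
\label{lazy}
Suppose $\cP$ is $k$-optimal and every route has gain at most one.
Then there is a proper potential.
\end{proposition}
\begin{proof}
Suppose first that the procedure stops without failing.
Then \ref{P2} holds, and $\varphi$ goes from $0$ to $k$ along each long path.
A step of size at least two would make a drop link active, so \ref{P1} holds.
If $u^+\to v^-$ is an arc link and $v$ is coloured, then the second condition in \ref{raise} is satisfied.
Since the link is not active, we have $b(u)\leq a(v)<b(v)$.
This gives \ref{P3} and \ref{P4}.

It remains to show that the procedure cannot fail. Suppose it fails at the sink $q$.
Let $\varphi$ denote the final values, and let $t(x)$ be the last step at which the node $x$ was raised,
with $t(x)=0$ if it never was.
For a recorded link $x\to y$ of weight $w$, define its \emph{slack} to be
\begin{equation*}
\sigma=\varphi(x)+w-\varphi(y).
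\end{equation*}
This quantity was non-negative just after step $t(y)$, and each later raise of $x$ increased it.
Hence $\sigma\geq0$, and
\begin{equation}
\label{slackTime}
\sigma=0\quad\Longrightarrow\quad t(x)<t(y).
\end{equation}

Follow the recorded links backwards from $q$. One of two things happens.

\emph{We reach a node $p_0$ that was never raised.}
The next node has positive value, so either $\varphi(p_0)>0$ or the link leaving $p_0$ has weight $1$.
Thus $p_0$ is a source, and $\varphi(p_0)=\lo(p_0)$.
We have found an open route $Z=(p_0,\ldots,p_n)$ ending at $q$.
Since $\varphi(q)=\hi(q)+1$, its gain is one more than the sum of its slacks.
By hypothesis, all the slacks vanish and $\gamma(Z)=1$.

\emph{We run into a cycle.}
This is a closed route $Z$, and its gain is the sum of its slacks.
By \eqref{slackTime}, the slacks cannot all vanish.
By hypothesis, exactly one link has slack $1$ and the others have slack $0$.
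We number the nodes $p_0,\ldots,p_n$ so that the link of slack $1$ is the closing link.

In both cases $\gamma(Z)=1$, conditions \ref{O1} and \ref{O3} hold, and $t(p_0)<\cdots<t(p_n)$.
To verify \ref{O2}, suppose $p_i\prec p_j$.
Then $\varphi(p_i)\leq\varphi(p_j)$ by monotonicity. Suppose the two values are equal.
The node $p_i$ is long and not terminal, so it is not a source, and it has been raised.
Just after step $t(p_i)$ it had its final value, and by monotonicity $p_j$ had at least that value.
Thus $p_j$ was not raised afterwards, which means that $t(p_j)<t(p_i)$, and $j<i$.

The route $Z$ is therefore ordered and has positive gain, contradicting Proposition~\ref{noCycle}.
\end{proof}

\begin{theoremB}
Let $\cP$ be a $k$-optimal path partition of $D$.
Suppose that, in some skeleton, every partition of $V$ into paths and cycles has $k$-norm at least $|\cP|_k-1$.
Then there is a partial $k$-colouring of $D$ orthogonal to $\cP$.
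\end{theoremB}
\begin{proof}
By Lemma~\ref{exchange}, every route has gain at most one.
Now apply Proposition~\ref{lazy} and Lemma~\ref{colouring}.
\end{proof}

\subsection{Algorithms}
The procedure of \ref{settle} takes at most one step per node, and that of \ref{raise} at most $k$ steps per node.
Optimality of $\cP$ was used only to exclude an ordered route of positive gain.
Hence, for any path partition whose routes satisfy the bound of Proposition~\ref{dijkstra} or Proposition~\ref{lazy},
we find in time polynomial in $|V|$ and $k$ either an orthogonal partial $k$-colouring,
or a path partition of smaller $k$-norm.

\subsection{The Remaining Case}
\label{remains}
Suppose $(D,\cP)$ is a counterexample to Berge's conjecture.
By Propositions~\ref{dijkstra} and~\ref{lazy}, the network of every skeleton contains
a closed route of positive gain, and a route of gain at least two.
The first prevents the construction of a reference potential.
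The second allows more slack than \eqref{riseSum} can accommodate.
Our arguments do not treat this case.

\end{document}
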